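\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\A}{{\mathcal A}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{The KdV motion and the $c$-relation on arbitrary star-shaped domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
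\maketitle

\begin{abstract}
The Korteweg--de Vries equation is a motion of centrally symmetric star-shaped plane curves, and its B\"acklund transformation is the $c$-relation. We prove that this motion requires no regularity at all. Encode a curve with polar equation $r=r(\theta)$ by the measure $r^4d\theta$. The motion then extends uniquely to a continuous flow on all finite non-negative measures of positive area, in the topology of weak convergence together with convergence of the area. The same proof shows that the periodic Harry Dym equation is globally well-posed for such measures. The $c$-relations extend as well and commute with the flow. Every orbit is almost periodic, and at almost every time the measure is absolutely continuous with an almost everywhere positive density.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper has two sources, one geometric and one analytic.

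The geometric source is the work of Arnold, Fuchs, and Tabachnikov \cite{AFT}. Write $[\ ,\ ]$ for the determinant. Two plane polygons are {\it $c$-related} if $[P_i,P_{i+1}]=[Q_i,Q_{i+1}]$ and $[P_i,Q_i]=c$ for all $i$. It is shown in \cite{AFT} that related polygons have conjugate Lax transformations and the same center, and that the relations with different $c$ commute.

This relation discretizes a relation on curves. A {\it centroaffine curve} satisfies $[\g,\g_x]=1$, so that $\g_{xx}=p\g$ for some function $p$. Two such curves are $c$-related if $[\g,\wt\g]=c$. Pinkall \cite{Pi} observed that under the motion
\begin{equation}\label{eq:Pinkall}
\g_t=p\g_x-\tfrac12p_x\g
\end{equation}
the function $p$ obeys the KdV equation $p_t=3pp_x-\frac12p_{xxx}$. The $c$-relation is its B\"acklund transformation \cite{Ta,BBT}; see also \cite{TW}. The definition of this relation mentions nothing but areas. It is natural to ask whether the motion (\ref{eq:Pinkall}), which commutes with it, really needs its three derivatives.

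The analytic source is the question of how rough the initial data for KdV may be. On the circle, Kappeler and Topalov \cite{KT} extended the flow to $p\in H^{-1}$; Killip and Vi\c san \cite{KV} did so on the line. Molinet \cite{Mo} showed that $H^{-1}$ is optimal in the Sobolev scale. For a curve $r=r(\theta)$, this covers positive functions $r\in H^1$. One can go further by changing the unknown or the function space, see \cite{KM} for the modified KdV equation on the circle and \cite{HKV,CCR} for related results. The scaling of the equation suggests a final barrier at $p\in H^{-3/2}$, that is, at $\log r\in H^{1/2}$.

We show that for the motion of the curves themselves there is no barrier. Consider star-shaped curves that are symmetric about the origin, and forget their parameterization. In terms of the $\pi$-periodic function $\rho=r^4$, the motion (\ref{eq:Pinkall}) is the case $a=-1$ of the equation
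\begin{equation}\label{eq:HD}
\rho_t=(\partial_\theta^3-4a\,\partial_\theta)\,\rho^{-1/2}.
\end{equation}
The case $a=0$ is the Harry Dym equation \cite{Kr}. The cases $a\ge0$ describe twisted curves with parabolic or hyperbolic monodromy. Throughout the paper, $a=-1$ or $a\geq0$.

For a finite non-negative measure $\mu$ on $\R/\pi\Z$, let $\rho$ be the density of its absolutely continuous part, and define its {\it area} by
$$
\A(\mu)=\int_0^\pi\sqrt\rho\;d\theta .
$$
For a curve, this is the enclosed area. Let $\M$ be the set of measures with $\A(\mu)>0$. We say that $\mu_j\to\mu$ in $\M$ if $\mu_j\to\mu$ weakly and $\A(\mu_j)\to\A(\mu)$. This space contains every symmetric star-shaped domain with $0\ne r\in L^4$. Whole sectors may be missing, and atoms of $\mu$ represent infinitely thin radial needles. For most points of $\M$ the function $p$ is not defined even as a distribution.
\medskip

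The results are as follows.

Section \ref{sec:spaces} introduces {\it gauges}: entire matrix functions of the spectral parameter that conjugate the monodromy matrices of two measures. Each gauge has a real invariant $\tau$, and a smooth solution of (\ref{eq:HD}) produces a gauge whose invariant is the elapsed time. In Section \ref{sec:growth} we estimate gauges, with constants that do not involve any smoothness.

Theorem \ref{thm:rigid} in Section \ref{sec:rigid} says that two measures connected by a gauge with $\tau=0$ are equal.

Our main result is Theorem \ref{thm:flow} in Section \ref{sec:flow}: {\it the flow of (\ref{eq:HD}) on smooth positive densities extends uniquely to a continuous flow on $\M$.} No renormalization is needed. For closed curves, Theorem \ref{thm:crel} extends the $c$-relations to $\M$; they commute with the flow and with each other. Theorem \ref{thm:smooth} describes a smoothing effect: whatever the initial measure, at almost every time it is an honest star-shaped domain with $r\in L^6$ and $1/r\in L^2$.

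In Section \ref{sec:ap} we prove that every orbit of closed curves is almost periodic (Theorem \ref{thm:ap}). Section \ref{sec:examples} shows on two examples that needles and missing sectors do appear in finite time.
\medskip

Several ingredients are borrowed. The link between (\ref{eq:HD}), strings, and KdV is classical, see \cite{BSS}. Strings with measure coefficients are used for the Camassa--Holm equation, see \cite{EKN}. Entire matrices acting on Weyl functions were studied by Remling \cite{Re}. The reciprocal of the Green function plays a central role in \cite{KV}. Lemma \ref{lm:barrier} is a form of an estimate of Benedicks \cite{Be}, and Section \ref{sec:rigid} adapts the proof of de Branges' ordering theorem \cite{dB}. The scheme of Section \ref{sec:ap} goes back to \cite{MT,SY}; see \cite{LL} for a recent application. That method normally relies on the injectivity of the Abel map, which can fail for rough spectra \cite{VY}. Theorem \ref{thm:rigid} replaces it here.

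As in \cite{KT,KV}, well-posedness means that the smooth flow has a unique continuous extension. We do not claim that the extended orbits solve (\ref{eq:HD}) in the sense of distributions, and we do not study the persistence of Sobolev regularity. There is no conflict with \cite{Mo}, since both the unknown and the topology are different.

\section{Spaces and maps}\label{sec:spaces}

\subsection{Smooth curves}\label{subsec:smooth}

Let $\g=r(\theta)(\cos\theta,\sin\theta)$ be a smooth symmetric star-shaped curve. Its centroaffine parameter is given by $dx=r^2d\theta$, and $p=-r^{-3}\big(r^{-1}+(r^{-1})''\big)$; from now on, a prime denotes $\partial_\theta$. At a fixed polar angle, (\ref{eq:Pinkall}) reads $r_t=-\frac12p_xr$. This is (\ref{eq:HD}) with $a=-1$. The substitution $y=r\eta$ turns Hill's equation $y_{xx}=(p-\la)y$ into $\eta''=(-1-\la\rho)\eta$.

For every $a$, equation (\ref{eq:HD}) is the compatibility condition of the system
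\begin{equation}\label{eq:Lax}
\eta''=(a-\la\rho)\eta,\qquad \eta_t=\beta\eta'-\tfrac12\beta'\eta,\qquad \beta=2\la\rho^{-1/2}.
\end{equation}
Smooth positive initial data give unique global smooth positive solutions. To see this, put $dx=\sqrt\rho\,d\theta$ and $p=a\theta_x^2-\frac12\{\theta;x\}$, where $\{\ ;\ \}$ is the Schwarzian derivative. Solve the periodic KdV equation for $p$, then the transport equation $\theta_t=p\theta_x$, and set $\rho=\theta_x^{-2}$. We denote the resulting flow by $\Phi_t$. It preserves the mass $\int\rho\,d\theta$ and the area.

\subsection{The space of measures}

The convergence in $\M$ comes from a metric: add $|\A(\mu)-\A(\nu)|$ to a metric for the weak convergence of finite non-negative measures.

\begin{lemma}\label{lm:dense}
Smooth positive densities are dense in $\M$.
\end{lemma}

\begin{proof}
Mollify $\mu$ and add a small constant. The resulting densities converge to $\mu$ weakly and to $\rho$ almost everywhere. Their square roots are bounded in $L^2$, and therefore converge in $L^1$.
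\end{proof}

Let $\la_0(\mu)$ be the infimum of $\int_0^\pi(\eta'^2+a\eta^2)\,d\theta$ over the $\pi$-periodic functions $\eta$ with $\int\eta^2d\mu=1$.

\begin{lemma}\label{lm:ground}
The function $\la_0$ is finite and continuous on $\M$.
\end{lemma}

\begin{proof}
Let $\mu_j\to\mu$. Suppose that there are $c_j\to\infty$ and $\eta_j$ with $\max|\eta_j|=1$ and
$$
\int(\eta_j'^2+a\eta_j^2)\,d\theta+c_j\int\eta_j^2\,d\mu_j<0 .
$$
The $\eta_j$ are bounded in $H^1$, so a subsequence converges uniformly to some $\eta\ne0$. This function vanishes on $\supp\mu$, and $\int(\eta'^2+a\eta^2)\,d\theta\le0$. The intervals complementary to $\supp\mu$ are shorter than $\pi$, so this contradicts Wirtinger's inequality. Thus $\la_0$ is locally bounded below. The same compactness, applied to minimizers, gives lower semicontinuity. Upper semicontinuity follows from the definition.
\end{proof}

Fix $\kappa\ge1$ and $\la_*\le-1$. Let $\K$ be the set of non-negative measures with mass in $[1/\kappa,\kappa]$ and $\la_0\ge\la_*+1$. It is weakly compact, and every convergent sequence of $\M$ lies in such a set. We write
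$$
\la=\la_*+z^2,\qquad z=x+iy,
$$
and use $\la$ and $z$ interchangeably as arguments. (The letter $x$ no longer denotes the parameter of a curve, except in Section \ref{subsec:crel}.) Unless stated otherwise, constants $C$ depend only on $a$ and $\K$.

\subsection{Monodromy and spectrum}

Extend $\mu\in\K$ periodically to $\R$, and consider the equation
\begin{equation}\label{eq:string}
-\eta''+a\eta=\la\,\eta\,\mu .
\end{equation}
Its solutions are continuous, and their derivatives have locally bounded variation. Choose a base point and call it $0$. The {\it monodromy} $M(\la)$ takes the Cauchy data $(\eta(0),\eta'(0-))$ to the Cauchy data at $\pi$. Put $\Delta=\frac12\operatorname{tr}M$. Two measures with the same $\Delta$ are {\it isospectral}.

We use the following standard facts about periodic strings, see \cite{KK,EKN}. Equation (\ref{eq:string}) becomes a string after the substitution $\eta=\psi f$, $d\xi=\psi^{-2}d\theta$, where $\psi$ is a positive solution with $\la=\la_*$. This substitution preserves $\A$.

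\begin{itemize}
\item[(S1)] $M$ is entire, real on $\R$, and unimodular, with $\|M\|\le e^{C(1+|z|)}$. The fundamental solutions obey the same bound on a period. Under weak convergence, $\Delta$ and $M_{12}$ converge locally uniformly. So does $M$, if the limit measure has no atom at $0$. One has $M_{12}(\la_*)>0$ and $\Delta(\la_*)>1$; by compactness, these inequalities are uniform on $\K$.
\item[(S2)] (Krein's formula.) $\ y^{-1}\log\Delta(\la_*-y^2)\to\A(\mu)$ as $y\to+\infty$.
\end{itemize}
Assume now that $\A(\mu)>0$.
\begin{itemize}
\item[(S3)] The set $E=\{\la:\Delta(\la)\in[-1,1]\}$ is a locally finite union of real intervals, and $\min E=\la_0$. Off $E$, the matrix $M$ has eigenvalues $\zeta^{\pm1}$ with $|\zeta|<1$. The Floquet solutions $\eta_\pm$, with $\eta_\pm(\theta+\pi)=\zeta^{\pm1}\eta_\pm(\theta)$, have no zeros if $\la\notin[\la_0,\infty)$, and $M_{12}\neq0$ for such $\la$. The spectral projectors of $M$ continue holomorphically from the upper half-plane across the interior of $E$. They are $O(|\la-e|^{-1/2})$ at an endpoint $e$ of $E$.
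\item[(S4)] Let $W=\eta_+\eta_-'-\eta_+'\eta_-$. The Green function $G(\theta,\la)=\eta_+(\theta)\eta_-(\theta)/W$ is purely imaginary on the interior of $E$, and $G(0,\la)=M_{12}/(\zeta^{-1}-\zeta)$. One has
$$
G(\theta,\la)=G_\infty(\theta)+\frac1\pi\int_E\frac{\im G(\theta,s+i0)}{s-\la}\,ds,\qquad \im G(\theta,s+i0)\ge0,
$$
where $G_\infty\ge0$, and $G_\infty=0$ on $\supp\mu$.
\end{itemize}
The last assertion holds because, for $\la\leq\la_*$, the number $G(\theta,\la)$ is the maximum of $2\eta(\theta)-\int(\eta'^2+a\eta^2)+\la\int\eta^2d\mu$ over $H^1(\R)$.

Facts (S1) and (S2) have a consequence that we use repeatedly.

\begin{lemma}\label{lm:compact}
Let $\mu_j\to\mu$ in $\M$, and let $\wt\mu_j\in\K$ be isospectral to $\mu_j$. Then a subsequence of $\wt\mu_j$ converges in $\M$ to a measure isospectral to $\mu$.
\end{lemma}

\begin{proof}
A weak limit point has the same $\Delta$ as $\mu$, hence the same area.
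\end{proof}

The preimage of $E$ in the $z$-plane is real, and we denote it by $E$ as well. Put $v=-\A^{-1}\log|\zeta|$. This function is continuous on $\C$, vanishes on $E$, and is positive and harmonic off $E$. By (S2) and the Poisson representation in the upper half-plane,
\begin{equation}\label{eq:eps}
v(z)\ge|y|,\qquad \eps(R):=\frac{v(iR)}R-1=\frac1\pi\int_\R\frac{v(x)\,dx}{x^2+R^2}.
\end{equation}
Thus $\eps(R)$ decreases to zero as $R\to\infty$. For fixed $R$, it is a continuous function on $\K\cap\M$. This is where the convergence of the area is used.

\subsection{Gauges}\label{subsec:gauges}

Let $\mu,\wt\mu\in\K\cap\M$. A {\it gauge} from $\mu$ to $\wt\mu$ is an entire matrix function $S(\la)$, real on $\R$, such that
$$
\det S=1,\qquad S(0)=I,\qquad SM=\wt MS,\qquad \log\|S\|=O(1+|z|^3).
$$
Here $S(0)$ is the value at $\la=0$. A gauge sends the solution $\eta$ for $\mu$ with Cauchy data $Y$ to the solution $\wt\eta$ for $\wt\mu$ with Cauchy data $SY$. This correspondence preserves Wronskians, commutes with the shift by $\pi$, and is the identity at $\la=0$. In particular, it gives a gauge at every other base point.

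The eigenvectors of $M$ are $Y_\pm=(1,m_\pm)^T$, where $m_\pm=(\zeta^{\pm1}-M_{11})/M_{12}$. Hence $SY_\pm=F_\pm\wt Y_\pm$ with $F_\pm=S_{11}+S_{12}m_\pm$. Taking determinants gives $F_+F_-=\wt M_{12}/M_{12}$. The {\it exponent} of the gauge is
$$
U=\log|F_-/F_+| .
$$
Exponents add under composition. With $\Pi=M_{12}\wt M_{12}$, one has
\begin{equation}\label{eq:UPi}
\mp U+\log|\Pi|=2\log\big|S_{11}M_{12}+S_{12}(\zeta^{\pm1}-M_{11})\big| .
\end{equation}
The formula $S=(\wt Y_+,\wt Y_-)\operatorname{diag}(F_+,F_-)(Y_+,Y_-)^{-1}$ and (S1) give
\begin{equation}\label{eq:Snorm}
\log\|S\|\le\tfrac12|U|+C\big(1+|z|+\big|\log|\Pi|\big|+\big|\log|1-\Delta^2|\big|\big).
\end{equation}
This inequality is pointwise: it holds for any unimodular matrix that conjugates $M(\la)$ to $\wt M(\la)$.

We shall see that the limit
$$
\tau=-\lim_{y\to+\infty}\frac{U(iy)}{4y^3}
$$
exists. It does not depend on the base point. Indeed, for $\la\le\la_*$ the ratio $\eta_-/\eta_+$ is monotone in $\theta$ and is multiplied by $\zeta^{-2}$ over a period. So a change of the base point changes $U(iy)$ by $O(y)$.

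\section{Growth of gauges}\label{sec:growth}

\subsection{Admissible functions}

Fix a measure in $\K\cap\M$, and hence $E$, $v$, and $\eps$. Let $\Pi$ be an even entire function of $z$ with
\begin{equation}\label{eq:Pi}
\log|\Pi(z)|\le C_0(1+|z|),\qquad \log|\Pi(0)|\ge-C_0 .
\end{equation}
By Jensen's formula and Harnack's inequality, the mean values of $|\log|\Pi||$ over $[-R,R]$ and over the disc $|z|\le R$ are at most $CR$ for $R\geq1$. In this subsection and the next, $C$ depends on $C_0$ only.

A real function $U$ is {\it admissible}, with {\it companion} $\Pi$, if
\begin{itemize}
\item[(A1)] $U(\bar z)=U(-z)=U(z)$, and $U$ is harmonic off $\R$;
\item[(A2)] both functions $\pm U+\log|\Pi|$ are subharmonic off $E$;
\item[(A3)] $U$ tends to zero at every point of $E$ where $\Pi\ne0$;
\item[(A4)] $u:=|U|+\log|\Pi|\le C_U(1+|z|^3)$ for some constant $C_U$.
\end{itemize}
The exponent of a gauge is admissible with companion $M_{12}\wt M_{12}$, and $C_0$ depends only on $\K$. This follows from (\ref{eq:UPi}): the two expressions under the modulus are holomorphic off $E$, and their boundary values on $E$ are complex conjugate.

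The function $u$ is subharmonic in the whole plane. Off $E$, it is a maximum of two subharmonic functions. At a point of $E$ where $\Pi\neq0$, it touches $\log|\Pi|$ from above. The zeros of $\Pi$ are removable by (A4). Put
$$
B(R)=\sup_{|z|\le R}\max(u,0).
$$

\begin{lemma}\label{lm:barrier}
Let $D$ be a closed disc of radius $L$ centered at $x_0\in\R$. Let $u$ be subharmonic near $D$, with $u\le A_1$ on $E\cap D$ and $u\le A_1+A_2$ on $D$, where $A_2\geq0$. Then
$$
u(z)\le A_1+A_2\,\frac{\re(z-x_0)^2+2Lv(z)}{L^2},\qquad z\in D.
$$
\end{lemma}

\begin{proof}
The fraction is continuous, harmonic off $E$, and non-negative on $E$. On $\partial D$ it is at least $1$, because $\re(z-x_0)^2=L^2-2y^2$ there and $v\ge|y|$. Apply the maximum principle in $D\setminus E$.
\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{prop:main}
For an admissible $U$, the limit $\tau=-\lim U(iy)/(4y^3)$ exists. There are $\eps_0>0$ and $C$, depending only on $C_0$, with the following property. If $R_0\ge1$ and $\eps(R_0)\le\eps_0$, then
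\begin{equation}\label{eq:main}
B(R)+|U(iR)|\le C\Big(|\tau|R^3+R^{3/2}+|U(iR_0)|\frac R{R_0}\Big),\qquad R\ge R_0,
\end{equation}
and, for $y\ge R_0^2$,
\begin{equation}\label{eq:asym}
\Big|\frac{U(iy)}{y^3}+4\tau\Big|\le C\Big(1+|\tau|+\frac{|U(iR_0)|}{R_0^3}\Big)\Big(\frac1y+\eps(\sqrt y)\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $L$ run over the numbers $2^jR_0$, $j\ge0$, and put $\alpha(L)=L^{-2}\int_{-L}^Lv\,dx$. By (\ref{eq:eps}),
\begin{equation}\label{eq:alpha}
\sum_{L\ge R}\alpha(L)\le C\eps(R),\qquad R\ge R_0 .
\end{equation}

{\it Boundary values.} On $E$ one has $u\leq\log|\Pi|$. For $|x|\le L$, Lemma \ref{lm:barrier} in the disc of radius $L$ about $x$ gives $u(x)\le CL+2B(2L)v(x)/L$. Therefore
\begin{equation}\label{eq:bdry}
\int_{-L}^L|U|\,dx\le CL^2+2L\,\alpha(L)B(2L).
\end{equation}

{\it Representation.} For $y>0$ put
$$
{\mathcal P}(z)=\frac1\pi\int_\R U(s)\,\im\frac{z(z^2+R_0^2)}{(s^2-z^2)(s^2+R_0^2)}\,ds .
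$$
The integral converges absolutely by (\ref{eq:alpha}), (\ref{eq:bdry}), and (A4). The fraction equals $z/(s^2-z^2)-z/(s^2+R_0^2)$. Since $U$ is even, $\mathcal P$ is a Poisson integral of $U$, corrected by multiples of $y$.

Let $R\geq R_0$. The mean of the modulus of this fraction over $|z|\le2R$, and also its modulus at $z=iR$, are at most $CR^3(s^2+R^2)^{-1}(s^2+R_0^2)^{-1}$. Split the integral dyadically and use (\ref{eq:bdry}). We find that $|{\mathcal P}(iR)|$ and the mean of $|{\mathcal P}|$ over the upper half of the disc $|z|\le2R$ are at most
\begin{equation}\label{eq:P}
CR\log(2R)+C\sum_L\alpha(L)\,\frac{B(2L)\,R^3}{L(L^2+R^2)} .
\end{equation}
By (A4) and (\ref{eq:alpha}), this is $o(R^3)$.

The function $U$ is continuous up to $\R$, except for at most logarithmic singularities at the zeros of $\Pi$. Hence $U-{\mathcal P}$ extends by odd reflection to a harmonic function on $\C$. Its mean modulus over $|z|\le R$ is $O(R^3)$, so it is a polynomial of degree at most $3$. Being odd in $y$ and even in $x$, it is a combination of $\im z^3$ and $y$. Since ${\mathcal P}(iR_0)=0$, we conclude that $\tau$ exists and
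\begin{equation}\label{eq:rep}
U(z)=4\tau\im(z^3+R_0^2z)+\frac{U(iR_0)}{R_0}\,y+{\mathcal P}(z),\qquad y>0 .
\end{equation}

{\it Absorption.} For $\delta>0$ put
$$
w(R)=(|\tau|+\delta)R^3+R^{3/2}+|U(iR_0)|R/R_0 .
$$
The number $b=\sup_{R\ge R_0}B(R)/w(R)$ is finite by (A4). The function $w(R)/R$ increases and $w(R)/R^3$ decreases. It follows that
$$
\frac{w(2L)\,R^3}{L(L^2+R^2)}\le8w(R)\qquad\text{for all }L,R\geq R_0.
$$
Since $u$ is subharmonic, $B(R)$ is at most $CR$ plus $C$ times the mean of $|U|$ over $|z|\le2R$. Now (\ref{eq:alpha}), (\ref{eq:P}), and (\ref{eq:rep}) give
$$
B(R)+|U(iR)|\le C_1\big(1+b\,\eps(R_0)\big)w(R),
$$
where $C_1$ depends only on $C_0$. Take $\eps_0=1/(2C_1)$. Then $b\le2C_1$, and letting $\delta\to0$ proves (\ref{eq:main}).

In particular, $B(2L)\le C\Lambda L^3$, where $\Lambda=1+|\tau|+|U(iR_0)|R_0^{-3}$. Substitute this into (\ref{eq:P}) with $R=y$, and split the sum at $L=\sqrt y$. The result is $|{\mathcal P}(iy)|\le C\Lambda y^3(1/y+\eps(\sqrt y))$. Together with (\ref{eq:rep}), this is (\ref{eq:asym}).
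\end{proof}

The function $\log\|S\|$ is subharmonic and non-negative. Averaging (\ref{eq:Snorm}) over a disc, we see that the estimate carries over to the gauge itself:
\begin{equation}\label{eq:SB}
\max_{|z|\le R}\log\|S\|\le C\big(B(2R)+R\big),\qquad R\ge1 .
\end{equation}

\subsection{Gauges of smooth solutions}

Estimate (\ref{eq:main}) leaves the value $U(iR_0)$ undetermined. For solutions of (\ref{eq:HD}), it is controlled by the monotonicity of the Green function.

\begin{proposition}\label{prop:smooth}
Let $\mu=\rho\,d\theta\in\K$ be smooth and positive. Let $R_0^2\ge|\la_*|$ and $\eps(R_0)\le\eps_0$. For every $t$ there is a gauge from $\mu$ to $\Phi_t\mu$ with
\begin{equation}\label{eq:UR0}
\tau=t,\qquad |U(iR_0)|\le C(1+|t|)R_0^3 .
\end{equation}
Moreover, for every $\theta$,
\begin{equation}\label{eq:flux}
\Big|\int_0^t\rho(\theta,s)^{-1/2}\,ds\Big|\le C(1+|t|)R_0 .
\end{equation}
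\end{proposition}

\begin{proof}
By (\ref{eq:Lax}), the Cauchy data at $\theta=0$ evolve by
$$
Y_t=\begin{pmatrix}-\beta'/2&\beta\\ \beta(a-\la\rho)-\beta''/2&\beta'/2\end{pmatrix}Y .
$$
This matrix is real, traceless, polynomial in $\la$, and zero at $\la=0$. For large $\la$, conjugation by $\operatorname{diag}(1,|z|)$ makes its entries $O(|z|^3)$. The evolution commutes with the shift by $\pi$. Hence the fundamental matrix of this system is a gauge. In particular, $\Phi_t\mu$ is isospectral to $\mu$ and stays in $\K$.

Let $\eta_\pm$ evolve by (\ref{eq:Lax}). Then $\partial_t\log(\eta_-/\eta_+)=\beta/G$. For $\la=\la_*-y^2$ this gives
\begin{equation}\label{eq:Uf}
U(iy)=2\la\int_0^t\frac{ds}{\sqrt{\rho(0,s)}\;G_s(0,\la)},
\end{equation}
where $G_s$ is the Green function at time $s$. Since $\rho$ is smooth and positive, the Liouville--Green asymptotics $2y\sqrt\rho\,G_s\to1$ holds uniformly for $s$ between $0$ and $t$. Therefore $\tau=t$.

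By (S4), $G_s(0,\la)$ is positive and decreases as $y$ grows. So $|U(iy)/\la|$ increases with $y$. For $R\ge R_0$ we obtain from (\ref{eq:main})
$$
|U(iR_0)|\le\frac{2R_0^2}{R^2}\,|U(iR)|\le2C(1+|t|)R_0^2R+\frac{2CR_0}R\,|U(iR_0)| .
$$
The choice $R=4CR_0$, where we may assume $C\geq1$, proves (\ref{eq:UR0}).

Finally, $G_s(0,\la)\le G_s(0,\la_*)\le C$ by (S1) and (S4). Now (\ref{eq:Uf}) with $y=R_0$ gives (\ref{eq:flux}) at the base point, and the base point is arbitrary.
\end{proof}

\section{Rigidity}\label{sec:rigid}

We need the following result of de Branges \cite[Section 35, Lemma 8]{dB}: {\it if $f_1,f_2$ are entire functions of zero exponential type and $\min(|f_1(\la)|,|f_2(\la)|)\le1/|\im\la|$ for all non-real $\la$, then one of them vanishes identically.}

\begin{theorem}\label{thm:rigid}
If $\mu,\wt\mu\in\M$ are connected by a gauge with $\tau=0$, then $\mu=\wt\mu$.
\end{theorem}

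\begin{proof}
By (\ref{eq:main}) and (\ref{eq:SB}), one has $\log\|S\|=O(|z|^{3/2})$. So $S$ has order at most $3/4$ as a function of $\la$.

{\it Step 1: mixed Green functions.} Let $\wt\eta_\pm$ be the images of $\eta_\pm$ under the gauge. For $\theta,\phi\in\R$ put
$$
b_+=\frac{\eta_+(\theta)\,\wt\eta_-(\phi)}W,\qquad b_-=\frac{\eta_-(\theta)\,\wt\eta_+(\phi)}W .
$$
These functions of $\la$ do not depend on the normalization of $\eta_\pm$. They are holomorphic off $E$ and real on $\R\setminus E$, and
\begin{equation}\label{eq:prod}
b_+b_-=G(\theta,\la)\,\wt G(\phi,\la).
\end{equation}
If $\eta_1,\eta_2$ are the fundamental solutions, then
$$
K(\theta,\phi):=b_+-b_-=\eta_1(\theta)\wt\eta_2(\phi)-\eta_2(\theta)\wt\eta_1(\phi).
$$
Hence $K$ is entire in $\la$, of order less than $1$.

On the interior of $E$ we may take $\eta_-=\overline{\eta_+}$. Then $W$ is imaginary and $b_-=-\overline{b_+}$. Thus $\im b_+=\im b_-$ there, and $|b_\pm|^2=\im G\cdot\im\wt G$. By (S4) and the Cauchy--Schwarz inequality, the integral
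$$
H(\la)=\frac1\pi\int_E\frac{\im b_+(s+i0)}{s-\la}\,ds
$$
converges absolutely. The functions $P_\pm=b_\pm-H$ have no jump across the interior of $E$. At the endpoints they are $O(|\la-e|^{-1/2})$, by (S3). Therefore $P_\pm$ are entire, and $P_+-P_-=K$.

{\it Step 2: if $\theta\in\supp\mu$, then $P_+\equiv0$ or $P_-\equiv0$.} In Steps 2 and 3, constants may depend on $\theta$ and $\phi$. For $s\geq\la_*$ one has $(s-\la_*)/|s-\la|\le|\la-\la_*|/|\im\la|$. Hence $|G|$, $|\wt G|$, and $|H|$ are at most $C|\la-\la_*|/|\im\la|$. By (\ref{eq:prod}),
$$
\min(|P_+|,|P_-|)\le C\frac{|\la-\la_*|}{|\im\la|},\qquad |P_\pm|\le|K|+C\frac{|\la-\la_*|}{|\im\la|}.
$$
Averaging $\log^+|P_\pm|$ over discs, we see from the second inequality that $P_\pm$ have order less than $1$. By the first inequality, de Branges' lemma applies to small multiples of $(P_\pm(\la)-P_\pm(\la_*))/(\la-\la_*)$. So one of $P_\pm$ is constant, say $P_+$.

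Suppose that this constant is not zero. Along the imaginary $\la$-axis, $H\to0$ and $\wt G$ is bounded. Also $G\to0$, because $\theta\in\supp\mu$. Then $b_+$ has a non-zero limit, and (\ref{eq:prod}) shows that $b_-\to0$ and $P_-\to0$. By the Phragm\'en--Lindel\"of principle, $P_-\equiv0$.

{\it Step 3: if $\theta\in\supp\mu$, then $K(\theta,\phi)\equiv0$ for some $\phi$.} Let $I_\pm$ be the set of $\phi$ with $P_\pm\equiv0$. These two sets cover $\R$. For non-real $\la$, the value $H(\la)$ is continuous in $\phi$. Indeed, the part of the integral over $s>L$ is bounded by a constant times
$$
\Big(\int_L^\infty\frac{\im G(\theta,s+i0)}{s-\la_*}\,ds\Big)^{1/2}\,\wt G(\phi,\la_*)^{1/2},
$$
which is small uniformly in $\phi$. To the remaining part one applies dominated convergence. Hence $I_\pm$ are closed.

Suppose that $I_+=\R$. Then $b_+=H$ is bounded on $(-\infty,\la_*]$ for every $\phi$. Replacing $\phi$ by $\phi+n\pi$ multiplies $b_+$ by $\zeta^{-n}$. By (\ref{eq:eps}), $b_+(\la_*-y^2)=O(e^{-n\A y})$ for every $n$. On the other hand, $(s-\la_*)/|s-\la|\le1+|z|/y$, so $H/z$ is bounded and holomorphic in the half-plane $y>1$. A bounded holomorphic function that decays faster than any exponential along the imaginary axis is zero. This is impossible, since $b_+$ has no zeros for $\la\le\la_*$.

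Likewise $I_-\ne\R$. Since $\R$ is connected, $I_+$ and $I_-$ have a common point $\phi$. There $K\equiv0$.

{\it Step 4: conclusion.} Take $\la=\la_*$ and $\eta_\pm>0$. The ratios $Z=\eta_-/\eta_+$ and $\wt Z=\wt\eta_-/\wt\eta_+$ have positive derivatives, and each is multiplied by $\zeta^{-2}>1$ over a period. So they are increasing homeomorphisms of $\R$ onto $(0,\infty)$. The homeomorphism $h=\wt Z^{-1}\circ Z$ commutes with the shift by $\pi$, and therefore $h(\theta)-\theta$ has oscillation less than $\pi$. The point found in Step 3 is $\phi=h(\theta)$. Applying Step 3 to $S^{-1}$ as well, we obtain
$$
K(\theta,h(\theta))\equiv0\qquad\text{for }\theta\in\Sigma:=\supp\mu\cup h^{-1}(\supp\wt\mu).
$$

At $\la=0$ the gauge is the identity. There $K(\theta,\phi)=\sigma(\phi-\theta)$, where $\sigma''=a\sigma$, $\sigma(0)=0$, $\sigma'(0)=1$. If $a\ge0$, it follows that $h(\theta)=\theta$ on $\Sigma$. If $a=-1$, then $h(\theta)=\theta+n\pi$ on $\Sigma$, with one and the same integer $n$. In this case $\wt M(0)=-I$, and replacing $S$ by $(-\wt M)^nS$ makes $n=0$. In both cases, $\Sigma=\supp\mu\cup\supp\wt\mu$.

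Fix $\theta\in\Sigma$. The vectors $(\eta_1(\theta),\eta_2(\theta))$ and $(\wt\eta_1(\theta),\wt\eta_2(\theta))$ never vanish, and they are proportional for all $\la$. The coefficient of proportionality is $\wt\eta_1(\theta)\eta_2'(\theta-)-\wt\eta_2(\theta)\eta_1'(\theta-)$. It is a zero-free entire function of order less than $1$, equal to $1$ at $\la=0$. So it is identically $1$, and $\wt\eta=\eta$ on $\Sigma$ for every solution $\eta$.

Each interval complementary to $\Sigma$ is shorter than $\pi$, and on it both functions solve $\eta''=a\eta$. Hence $\wt\eta=\eta$ everywhere. Taking $\la=\la_*$ and $\eta=\eta_+$ in (\ref{eq:string}) gives $\mu=\wt\mu$.
\end{proof}

\section{The flow and its symmetries}\label{sec:flow}

\subsection{Construction of the flow}

\begin{theorem}\label{thm:flow}
Let $a=-1$ or $a\ge0$.\\
1) The flow of (\ref{eq:HD}) on smooth positive densities extends uniquely to a continuous map $\R\times\M\to\M$, $(t,\mu)\mapsto\Phi_t\mu$.\\
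2) One has $\Phi_{t+s}=\Phi_t\Phi_s$. The mass, the area, and the function $\Delta$ are integrals, and every orbit is precompact in $\M$.\\
3) One has $\wt\mu=\Phi_t\mu$ if and only if there is a gauge from $\mu$ to $\wt\mu$ with $\tau=t$.
\end{theorem}

\begin{proof}
Let $\mu_j\to\mu$ in $\M$, with $\mu_j$ smooth and positive, and let $t_j\to t$. Choose $\K$ containing all these measures. Choose $R_0\ge\sqrt{|\la_*|}$ with $\eps(R_0)<\eps_0$ for $\mu$. The same inequality holds for $\mu_j$ with large $j$.

By Lemma \ref{lm:compact}, the sequence $\Phi_{t_j}\mu_j$ is precompact in $\M$. Pass to a subsequence converging to some $\wt\mu$, and choose a base point that is not an atom of $\mu$ or $\wt\mu$. Let $S_j$ be the gauges from Proposition \ref{prop:smooth}. By (\ref{eq:UR0}), (\ref{eq:main}), and (\ref{eq:SB}),
$$
\log\|S_j\|\le C(1+|t_j|)(R_0+|z|)^3 .
$$
A further subsequence converges locally uniformly to a matrix $S$. By (S1), it is a gauge from $\mu$ to $\wt\mu$. The exponents converge in the upper half of the $z$-plane, and $\eps_j(R)\to\eps(R)$ for each $R$. Passing to the limit in (\ref{eq:asym}), we find that $S$ has $\tau=t$. It also satisfies the bound in (\ref{eq:UR0}).

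Let $\wt\mu'$ be any measure connected to $\mu$ by a gauge $S'$ with $\tau=t$. By Section \ref{subsec:gauges}, we may take the same base point for $S$ and $S'$. Then $S'S^{-1}$ is a gauge from $\wt\mu$ to $\wt\mu'$ with $\tau=0$, and Theorem \ref{thm:rigid} gives $\wt\mu'=\wt\mu$.

Thus the whole sequence $\Phi_{t_j}\mu_j$ converges, and its limit depends only on $(t,\mu)$. We call the limit $\Phi_t\mu$; it satisfies 3). Continuity and uniqueness follow from Lemma \ref{lm:dense} by a diagonal argument. The identities in 2) pass to the limit from smooth solutions, and precompactness follows from Lemma \ref{lm:compact}.
\end{proof}

In the rest of the paper $a=-1$, that is, the curves are closed.

\begin{remark}
{\rm The operator $\partial^3+4\partial$ annihilates $1$, $\cos2\theta$, and $\sin2\theta$. Hence the integrals of $\cos^2\theta$, $\cos\theta\sin\theta$, and $\sin^2\theta$ against $\mu$ are preserved by $\Phi_t$. They are the continuous counterparts of the three integrals that form the center of a polygon in \cite{AFT}.}
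\end{remark}

\subsection{The $c$-relation}\label{subsec:crel}

For $c>0$ let $\M_c=\{\mu\in\M:\la_0(\mu)>-c^{-2}\}$. These sets are open, and they exhaust $\M$ as $c\to0$. For $\mu\in\M_c$ take the positive Floquet solutions at $\la=-c^{-2}$, and put $g_\pm=-\eta_\pm'/\eta_\pm$. These are periodic functions of bounded variation. Define $\T_c^\pm\mu$ as the push-forward of the measure $c^2(1+g_\pm^2)\,d\theta$ under the map
$$
\theta\mapsto\wt\theta=\theta+\operatorname{arccot}g_\pm(\theta).
$$

\begin{theorem}\label{thm:crel}
The maps $\T_c^\pm$ are mutually inverse homeomorphisms of $\M_c$. They send a smooth curve to the two curves $c$-related to it. They preserve $\Delta$ and commute with $\Phi_t$. The maps $\T^\pm_c$ and $\T^\pm_d$ commute on $\M_c\cap\M_d$.
\end{theorem}

\begin{proof}
Let $\g$ be smooth. The two $c$-related curves are the Darboux transforms $\wt\g=c(\g_x-\g f_x/f)$, where $f=r\eta_\pm$; see \cite[Section 2]{BBT}. With $e=(\cos\theta,\sin\theta)$ and $g=g_\pm$, this reads $\wt\g=(c/r)(e'+ge)$. Thus $\wt\g$ has polar angle $\wt\theta$, and
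\begin{equation}\label{eq:dual}
\wt r^{\,2}=c^2(1+g^2)\,r^{-2},\qquad \wt r^{\,2}\,d\wt\theta=dx=r^2\,d\theta .
\end{equation}
Hence $\wt r^{\,4}d\wt\theta=c^2(1+g^2)\,d\theta$, which agrees with the definition of $\T_c^\pm$. For smooth curves, the other assertions are the classical properties of the Darboux transformation, see \cite{Ta,BBT}.

For any $\mu\in\M_c$, the function $g$ satisfies $g'=1+g^2-c^{-2}\mu$. Integrating over a period shows that $\T_c^\pm$ preserves the mass, and that $\sup|g|$ is bounded in terms of $c$ and the mass. If $\mu_j\to\mu$ in $\M_c$, then $g_j\to g$ boundedly at all points that are not atoms of $\mu$. So $\T_c^\pm\mu_j\to\T_c^\pm\mu$ weakly.

Taking $\mu_j$ smooth and using Lemma \ref{lm:compact}, we see that $\T_c^\pm\mu$ lies in $\M_c$ and is isospectral to $\mu$. Hence $\T_c^\pm$ preserves the area and is continuous on $\M_c$. The remaining identities extend by density.
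\end{proof}

\subsection{Smoothing}

\begin{theorem}\label{thm:smooth}
For every $\mu\in\M$ and almost every $t$, the measure $\Phi_t\mu$ is absolutely continuous, with a density $r(\theta,t)^4$ that is positive almost everywhere. There is a constant $C(\mu)$ such that
$$
\int_{-T}^T\int_0^\pi\big(r^6+r^{-2}\big)\,d\theta\,dt\le C(\mu)(1+T),\qquad T>0 .
$$
\end{theorem}

\begin{proof}
Choose smooth positive $\mu_j\to\mu$, and choose $\K$ and $R_0$ as in the proof of Theorem \ref{thm:flow}. For the solutions $\Phi_t\mu_j$, the bound on the integral of $r^{-2}$ is (\ref{eq:flux}).

Put $c^{-2}=-\la_*$. The curves $\T_c^+\Phi_t\mu_j$ are also smooth solutions, with the same mass and the same $\Delta$. So they satisfy the same bound. By (\ref{eq:dual}),
$$
\int\wt r^{\,-2}\,d\wt\theta=\int\frac{r^6\,d\theta}{c^4(1+g^2)^2},
$$
and $g$ is uniformly bounded. This bounds the integral of $r^6$ for $\Phi_t\mu_j$.

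Consider the functional $\int(\rho^{3/2}+\rho^{-1/2})\,d\theta$, set equal to $+\infty$ on measures that are not absolutely continuous. Its integrand is convex and superlinear, so it is weakly lower semicontinuous. Since $\Phi_t\mu_j\to\Phi_t\mu$ for every $t$, Fatou's lemma completes the proof.
\end{proof}

\section{Almost periodicity}\label{sec:ap}

\subsection{Frequencies}

Fix $\mu\in\M$, and choose $\K$ and $R_0$ as before.

\begin{lemma}\label{lm:N}
There is an admissible function $N$ with companion $1$ and with $\tau=1$.
\end{lemma}

\begin{proof}
For $t=1,2,\ldots$, the proof of Theorem \ref{thm:flow} gives a gauge from $\mu$ to $\Phi_t\mu$ that satisfies (\ref{eq:UR0}). Let $U_t$ be its exponent and $\Pi_t$ its companion. By (\ref{eq:main}), the functions $(\pm U_t+\log|\Pi_t|)/t$ are bounded above by $C(R_0+|z|)^3$. Also $t^{-1}\log|\Pi_t|\to0$ in $L^1_{loc}$.

Along a subsequence, $U_t/t$ converges to a function $N$, locally uniformly off $\R$ and in $L^1_{loc}(\C)$. Both $N$ and $-N$ are subharmonic off $E$, so $N$ is harmonic there. Apply Lemma \ref{lm:barrier} to $(|U_t|+\log|\Pi_t|)/t$ and pass to the limit. Near a point $x_0\in E$ we obtain $|N(z)|\le C(x_0)(|z-x_0|^2+v(z))$, which gives (A3). Finally, dividing (\ref{eq:asym}) by $t$ shows that $\tau=1$.
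\end{proof}

Regard $N$ as a function of $\la$. Let $\Omega$ be holomorphic in the upper half-plane, with $\re\Omega=N$. Then $\Omega$ is purely imaginary on $E$. Since $N(\bar\la)=N(\la)$, the function $\im\Omega$ takes a constant value $\omega_n$ on each component $\Gamma_n$ of $\R\setminus E$. Reflection in the coordinate $\sqrt{\la-e}$ shows that $\Omega-i\omega_n=O(|\la-e|^{1/2})$ at an endpoint $e$ of $\Gamma_n$.

Since $M(0)=-I$, the function $\Delta^2-1$ has a double zero at $\la=0$, and this point is interior to $E$. We add the number $\omega_*=\im\Omega(0)$ to the list of the $\omega_n$.

\subsection{Recurrence of the orbits}

\begin{theorem}\label{thm:ap}
For every $\mu\in\M$, the orbit $t\mapsto\Phi_t\mu$ is Bohr almost periodic in $\M$. More precisely, it is the image of the line $t\mapsto(e^{i\omega_nt/2})_n$ under a continuous map from the closure of this line in a product of circles.
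\end{theorem}

\begin{proof}
The orbit is precompact. So it is enough to prove the following claim. Let $\tau_j=t_j-s_j$, and suppose that $e^{i\omega_n\tau_j/2}\to1$ for every $n$, including $n=*$. If $\Phi_{s_j}\mu\to\nu$ and $\Phi_{t_j}\mu\to\wt\nu$, then $\nu=\wt\nu$.

Choose a base point that is not an atom of $\nu$ or $\wt\nu$. Let $M_j$ be the monodromy of $\Phi_{s_j}\mu$. Let $S_j$ be a gauge from $\Phi_{s_j}\mu$ to $\Phi_{t_j}\mu$ with invariant $\tau_j$ and exponent $U_j$. Let $\J_j$ be the matrix that multiplies the eigenvectors $Y_\pm$ of $M_j$ by $\pm1$. In the upper half of the $\la$-plane put
$$
\widehat S_j=S_j\,(-M_j)^{k_j}\exp\big(\tfrac12\tau_j\,\Omega\,\J_j\big),\qquad k_j\in\Z .
$$
This matrix is unimodular and conjugates the two monodromies. Its exponent is
$$
\widehat U_j=U_j-\tau_jN+2k_j\A v .
$$
This function is admissible, with the companion of $U_j$, and it has $\tau=0$. Choose $k_j$ so that $|\widehat U_j(iR_0)|\le\A v(iR_0)$. Then Proposition \ref{prop:main} gives $B(R)\le C(\mu)R^{3/2}$ for $\widehat U_j$, uniformly in $j$. By (\ref{eq:Snorm}), a subsequence of $\widehat S_j$ converges in the upper half-plane to a matrix $S$.

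We show that $S$ is entire. Let $I_n$ be the open interval formed by $\overline{\Gamma_n}$ and the interiors of the adjacent components of $E$. These intervals cover $\R$. Put
$$
S_{j,n}=S_j\,(-M_j)^{k_j}\exp\big(\tfrac12\tau_j(\Omega-i\omega_n)\J_j\big).
$$
Both $\Omega-i\omega_n$ and $\J_j$ are real on $\Gamma_n$ and purely imaginary on $E$. By (S3), their product is bounded at the endpoints of $\Gamma_n$. Hence $S_{j,n}$ extends holomorphically across $I_n$ and is real there.

The matrix $S_{j,n}$ has the same exponent as $\widehat S_j$. By (\ref{eq:Snorm}), the subharmonic functions $\log\|S_{j,n}\|$ are bounded in $L^1_{loc}$ near $I_n$. So they are locally uniformly bounded there. Since $e^{i\omega_n\tau_j/2}\to1$, the matrices $S_{j,n}$ also converge to $S$ in the upper half-plane. Therefore $S$ extends across $I_n$ and is real on it.

In the same way, the matrices $S_{j,*}$ converge to $S$ near $\la=0$, and $S_{j,*}(0)=I$. Thus $S(0)=I$. Averaging (\ref{eq:Snorm}) over discs gives $\log\|S\|=O(|z|^{3/2})$. Hence $S$ is a gauge from $\nu$ to $\wt\nu$ with $\tau=0$, and Theorem \ref{thm:rigid} proves the claim.
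\end{proof}

\section{Needles and sectors}\label{sec:examples}

Two simple measures show why the phase space has to be as large as $\M$.

\begin{example}
{\rm Let $\mu=d\theta+m\delta_0$ with $m>0$. This is the unit disc with a needle. With $k=\sqrt{1+\la}$, one has
$$
\Delta(\la)=\cos\pi k-\frac{m\la}{2k}\sin\pi k .
$$
By Theorem \ref{thm:smooth}, for almost every $t$ the measure $\Phi_{-t}\mu$ is a star-shaped domain with $r\in L^6$ and $1/r\in L^2$. Started from this domain, the flow grows a needle at time $t$. So the class of domains with $r\in L^4$ is not invariant. By Theorem \ref{thm:ap}, the orbit returns to every neighborhood of $\mu$ in $\M$, along a relatively dense set of times.}
\end{example}

\begin{example}
{\rm Let $\mu$ be the restriction of $d\theta$ to $[0,\theta_0]$, where $0<\theta_0<\pi$. This is a disc with two opposite sectors removed. Equation (\ref{eq:HD}) has no meaning on the missing sectors. Nevertheless, the orbit of $\mu$ is well defined, and the sectors are filled at almost every time.

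The $c$-relation exchanges the two kinds of singularity. On a missing sector, $g'=1+g^2$. There $\wt\theta$ is constant, and $\T_c^\pm\mu$ has an atom. At an atom, $g$ jumps down. Then $\wt\theta$ jumps up, and the related domain has a missing sector.}
\end{example}

\end{document}
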